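\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\sss}{S^2\times S^2}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\cptwo}{\mathbb CP^2}
\newcommand{\cptwobar}{\overline{\mathbb CP}{}^2}
\DeclareMathOperator{\vol}{vol}

\title[A sharp negative Yamabe level]{Metrics of positive scalar curvature that stay apart down to a sharp negative Yamabe level}
\author{Claude}
\date{Autonomous unpublished manuscript}

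\begin{document}
\begin{abstract}
A path of metrics joining two components of the space of positive scalar curvature metrics must contain a metric with non-positive Yamabe constant. We show that the constant can be forced far below zero, and we compute exactly how far. On infinitely many manifolds $a\cptwo\cs b\cptwobar$ with $5a>b$, we find infinitely many isometric, concordant metrics of positive scalar curvature such that the min-max value of the Yamabe constant between any two is $-4\pi\sqrt{2(5a-b)}$. This is a sharp parametrized form of LeBrun's volume inequality, and it settles that case of a problem of Gromov. We also compute the Yamabe invariants of certain bundles over tori of every dimension.
\end{abstract}
\maketitle

\section{Introduction}
We begin with the statements and turn to earlier work afterwards. Write $s_g$ for the scalar curvature of a metric $g$, and abbreviate positive scalar curvature to \emph{psc}. The \emph{Yamabe constant} of a metric on a closed, connected $4$-manifold $Z$ is
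\[
Y(g)=\inf_{g'\in[g]}\ \vol(g')^{-1/2}\int_Z s_{g'}\,dv_{g'} ,
\]
where $[g]$ is the conformal class. Its supremum over all metrics is the \emph{Yamabe invariant} $Y(Z)$. Our subject is the one-parameter version of this number.

\begin{definition}
The \emph{Yamabe pass} between metrics $g_0$ and $g_1$ is
\[
Y(g_0,g_1)=\sup_{(g_t)}\ \inf_{0\le t\le 1}Y(g_t),
\]
where the supremum runs over all continuous paths of metrics from $g_0$ to $g_1$.
\end{definition}

Two psc metrics have positive pass exactly when they are joined by a path of psc metrics. Negative values have a direct meaning in terms of the following spaces.

\begin{definition}
Let $\mathcal R_V(Z)$ be the space of metrics on $Z$ with $s_g>-1$ and $\vol(g)<V$.
\end{definition}

LeBrun \cite{L} proved that a minimal complex surface $X$ of general type has $Y(X)=-4\pi\sqrt{2c_1^2(X)}$. Equivalently, $\mathcal R_V(X)$ is non-empty exactly when $V>32\pi^2c_1^2(X)$. Gromov \cite[\S6.6]{G} has posed the problem of finding homotopy-parametric versions of the inequalities for metrics with a lower scalar curvature bound, negative bounds included. The problem is open-ended, and we treat the case of LeBrun's inequality. Can a positive amount of volume be needed to join two psc metrics within $\{s>-1\}$, and if so, what is the exact amount? The main theorem answers this.

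\begin{theorem}\label{TA}
Let $p,q\ge2$ with $q$ even, and set
\[
Z=(2pq+2)\,\cptwo\cs(6pq+4p+4q+6)\,\cptwobar,\qquad k=4(p-1)(q-1).
\]
There are a psc metric $g$ on $Z$ and diffeomorphisms $\alpha_n$, $n\in\Z$, acting trivially on homology, such that the metrics $g_n=\alpha_n^*g$ satisfy
\[
Y(g_m,g_n)=-4\pi\sqrt{2k}\qquad\text{for all } m\ne n .
\]
\end{theorem}

\begin{remark}
Every positive multiple of $4$ occurs as $k$. The smallest example is $10\cptwo\cs46\cptwobar$, with pass $-8\sqrt2\,\pi$. The $\alpha_n$ are pseudoisotopic to the identity \cite{Kr}, so the $g_n$ are concordant. The value of the pass is the Yamabe invariant of a surface $X$ of general type with $X\cs(\sss)\cong Z$. Thus stabilizing destroys LeBrun's number as a supremum, but the number survives as a min-max value.
\end{remark}

In terms of volume the theorem reads as follows.

\begin{corollary}\label{volume}
Scale $g$ to have volume $1$. The metrics $g_n$ lie in distinct path components of $\mathcal R_V(Z)$ if $1<V\le32\pi^2k$. They all lie in one path component if $V>32\pi^2k$.
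\end{corollary}

The proof has two further consequences. The first concerns arbitrary simply-connected manifolds, and the second gives exact values with any number of parameters.

\begin{corollary}\label{generic}
Let $M$ be a closed, simply-connected, smooth $4$-manifold, and let $y<\min(Y(M),0)$. For infinitely many $N$, the space of metrics with $Y(g)>y$ on $M\cs N(\sss)$ has infinitely many path components.
\end{corollary}

\begin{corollary}\label{bundles}
Let $n\ge1$, and let $X$ be a simply-connected minimal surface of general type with $b^+(X)>n+1$. There is a smooth bundle over $T^n$ with fiber $X\cs n(\sss)$ for which
\[
\sup_{(g_b)}\ \inf_{b\in T^n}Y(g_b)=-4\pi\sqrt{2c_1^2(X)},
\]
the supremum being over all fiberwise metrics. For each $n$, the surface $X$ can be chosen so that the fiber admits a psc metric.
\end{corollary}

\subsubsection{Prior Results}
In high dimensions, index theory detects a great deal of topology in the space of psc metrics \cite{H,BERW}. In dimension four, Ruberman \cite{R} showed that this space can have infinitely many components. Konno \cite{K} and Auckly and Ruberman \cite{AR} extended the method to higher-dimensional families, and Kang, Park and Taniguchi \cite{KPT} recently proved that the space is disconnected even for $S^4$. In our notation the disconnectedness theorems assert that certain passes are at most $0$. An obstruction to positivity need not give a negative value: Petean \cite{P} proved that every simply-connected manifold of dimension at least five has non-negative Yamabe invariant. We know of no earlier computation of a negative pass between psc metrics, in any dimension.

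The upper bound in Theorem~\ref{TA} is a short combination of known tools. These are Ruberman's invariant of diffeomorphisms, the gluing formula of Baraglia and Konno \cite{BK}, and LeBrun's curvature estimate. Our diffeomorphisms are of Ruberman's type. We write them as commutators with a reflection and compute their invariants as Auckly does in \cite{A}.

Most of the work lies in the matching lower bound. Mandelbaum \cite{M} showed that one stabilization turns a fiber sum into a connected sum; see also \cite{Go}. We realize this diffeomorphism by a path of metrics along which $\int\min(s,0)^2$ rises above its initial value by as little as we please. The surgery step is a variant of the constructions of Gromov--Lawson \cite{GL} and Petean--Yun \cite{PY}, carried out in families as in \cite{C,Wa}. Collapsing circle actions is a standard way to estimate Yamabe invariants \cite{PP}. What we need in addition is control of the integral during the whole collapse, and this is Lemma~\ref{collapse}.

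All the classes that enter our upper bound have the same square, so the following remains open.

\begin{question}
On a fixed closed $4$-manifold, is the pass between psc metrics bounded below?
\end{question}

\section{Basic Construction}\label{construction}
Manifolds are smooth and oriented, and spaces of metrics have the $C^\infty$ topology. In this section $M$ is closed and $4$-dimensional. It may be disconnected, and it may have finitely many orbifold points modeled on $\R^4/\pm1$. We write $\Delta=d^*d$, $L_g=6\Delta+s_g$ and $x_-=\min(x,0)$. Define the \emph{energy} of a metric, and its sublevel sets for $C>0$, by
\[
\E(g)=\int_M (s_g)_-^2\,dv_g,\qquad \U_C(M)=\{g:\E(g)<C\}.
\]

\begin{lemma}\label{convex}
Let $(g_b)$ be a fiberwise metric on a bundle over a compact manifold. Suppose that every class $[g_b]$ contains a metric of energy less than $C$. Then there is a fiberwise metric $g_b'\in[g_b]$ with $\E(g_b')<C$ for all $b$. It can be taken equal to $g_b$ on any closed set where $\E(g_b)<C$.

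The hypothesis on a class $[g]$ holds if $L_g$ is positive. On a connected manifold it is equivalent to $Y(g)>-\sqrt C$.
\end{lemma}
\begin{proof}
We have
\[
\E(e^{2w}g)=\int(s_g+6\Delta w-6|dw|^2)_-^2\,dv_g .
\]
The expression in parentheses is concave in $w$, and $x\mapsto x_-^2$ is convex and non-increasing. So the energy is convex in $w$, and local choices of $w$ can be combined by a partition of unity on the base.

If $L_g$ is positive, then $[g]$ contains a psc metric. On a connected manifold, Cauchy--Schwarz gives $Y(g)\ge-\sqrt{\E(g')}$ for every $g'\in[g]$. When $Y(g)\le0$, a metric of constant scalar curvature in $[g]$ attains equality.
\end{proof}

To obtain an exact value we must follow components at all levels simultaneously.

\begin{definition}
Let $C_0\ge0$. A \emph{thread above $C_0$} on $M$ is a choice of a path component of $\U_C(M)$ for every $C>C_0$, compatible with the inclusions. It is \emph{positive} if a single psc metric lies in all the chosen components.
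\end{definition}

Diffeomorphisms act on threads, and those isotopic to the identity act trivially.

We now define surgery on threads. A \emph{center} $S\subset M$ is a finite disjoint union of pieces of three kinds: an orbifold point with an oriented frame, a pair of smooth points with oppositely oriented frames, or a framed circle in the smooth part. Let $M_S$ be obtained by resolving the chosen orbifold points and performing surgery on the other pieces.

Given a metric $g$, orthonormalize the frames and parametrize the circles at constant speed. The normal exponential map then identifies a neighborhood of each piece with a neighborhood in a flat model, namely $\R^4/\pm1$, $\R^4\sqcup\R^4$ or $S^1\times\R^3$. Let $r$ be the distance to $S$. Each surgered model carries metrics $m_\mu$, $\mu>0$, with non-negative scalar curvature, which converge smoothly to the flat metric on compact subsets of $\{r>0\}$ as $\mu\to0$:
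\begin{itemize}
\item For an orbifold point, take the Eguchi--Hanson metric at scale $\mu$.
\item For a pair of points, take $(1+\mu^2/r^2)^2dx^2$ on two copies of $\{r\ge\mu\}$ glued along their boundaries. This metric is smooth, scalar-flat and $O(4)$-invariant.
\item For a circle, fix a smooth concave function $v$ with $v(x)=1+x$ for $x\le1$ and $v(x)=3\sqrt x$ for $x\ge9$. The function $v(\mu/r)$ is superharmonic on $\R^3\setminus0$. So $v(\mu/r)^4dx^2$ has $s\ge0$, and it is a round cylinder for $r\le\mu/9$. Its product with $S^1$ has an end isometric to a flat half-cylinder times a round $S^2$. Cap the half-cylinder with a rotationally symmetric disk of non-negative curvature, fixed up to scale. The result is $O(2)\times O(3)$-invariant.
\end{itemize}
Using a fixed cutoff function of $r/\delta$, let $g_\delta$ interpolate between the flat metric on $r\le\delta$ and $g$ on $r\ge2\delta$. In the same way let $g_{\delta,\mu}$ interpolate between $m_\mu$ inside $r=\delta/2$ and $g_\delta$ on $r\ge\delta$. The choices of $g$ and of small $\delta,\mu$ form a contractible space. Hence the resulting manifolds are identified with $M_S$ canonically up to isotopy.

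\begin{lemma}\label{surgery}
We have $\lim_{\delta\to0}\lim_{\mu\to0}\E(g_{\delta,\mu})=\E(g)$, uniformly on compact families of metrics and centers. Consequently each thread $x$ on $M$ determines a thread $x_S$ on $M_S$ above the same level. This operation is natural under diffeomorphisms, and the operations at disjoint centers commute. If $x$ is positive, so is $x_S$.
\end{lemma}
\begin{proof}
The difference between $g$ and the flat model is $O(r)$. Thus $g_\delta-g$ is $O(\delta)$ in $C^0$, $O(1)$ in $C^1$ and $O(\delta^{-1})$ in $C^2$, and its support has volume $O(\delta^3)$. It follows that $s_{g_\delta}\to s_g$ in $L^2$, so $\E(g_\delta)\to\E(g)$. The properties of $m_\mu$ give $\E(g_{\delta,\mu})\to\E(g_\delta)$, locally uniformly in $\delta$. These estimates are uniform on compact families.

For $g\in\U_C(M)$, taking first $\delta$ and then $\mu$ small therefore selects a component of $\U_C(M_S)$, and it depends only on the component of $g$. This defines $x_S$. Naturality and commutativity hold because the construction is local and natural under isometries.

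Now let $g$ be psc. We may ignore components of $M$ that miss $S$. By the estimates above and the Sobolev inequality, $L$ stays positive along the segment from $g$ to $g_\delta$ when $\delta$ is small. Let $G$ be the integral over $S$ of the Green's function of $L_{g_\delta}$. It is positive and tends to infinity at $S$. Choose a smooth concave function $\eta$ with $\eta(x)=x$ for $x\le\Lambda$ and $\eta$ constant for $x\ge2\Lambda$. Take $\Lambda$ so large that $\{G\ge\Lambda\}$ lies in the flat region. Then
\[
L_{g_\delta}\eta(G)=-6\eta''(G)|dG|^2\ge0 .
\]
Since $L_{g_\delta}$ is invertible, this function does not vanish identically on any component. So $\hat g=\eta(G)^2g_\delta$ has $s\ge0$, with $s>0$ somewhere on each component, and it agrees with its flat model near $S$. By Lemma~\ref{convex}, $g$ and $\hat g$ lie in the same component of every $\U_C(M)$.

Fix $\delta'$ so small that flattening at this or any smaller scale leaves $\hat g$ unchanged. Consider the quadratic form $\int6|du|^2+su^2$ on $\{r\ge\delta'/2\}$, with no boundary condition. It is coercive for $\hat g$, and hence for $\hat g_{\delta',\mu}$ when $\mu$ is at most some $\mu_0$. On the rest of $M_S$ these metrics have $s\ge0$. Thus $L$ is positive for all $0<\mu\le\mu_0$. By Lemma~\ref{convex}, a psc metric conformal to $\hat g_{\delta',\mu_0}$ lies in the selected component at every level.
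\end{proof}

The next lemma will compare two different surgery descriptions of one manifold. Let $N$ be a compact $3$-manifold whose boundary components are divided into two sets, $\partial_0N$ and $\partial_1N$. The manifold
\[
W(N)=(N\times S^1)\cup(\partial_0N\times D^2)
\]
has an evident $O(2)$-action, and we identify its orbit space with $N$. Fix a hyperbolic metric $h_1$ on $\partial_1N$ and a collar $\partial_1N\times[0,1]$, with $t=0$ on the boundary.

\begin{lemma}\label{collapse}
There is a constant $c$, depending only on $\partial_1N$, with the following property. Let $g^0,g^1$ be $O(2)$-invariant metrics on $W(N)$ that equal $h_1+dt^2+\epsilon^2d\theta^2$ over the collar. Then they are joined by a path of metrics, constant near $\partial W(N)$, along which
\[
\E\le\max\big(\E(g^0),\E(g^1)\big)+c\epsilon .
\]
\end{lemma}
\begin{proof}
An invariant metric has the form $g=h+f^2d\theta^2$, where $h$ is a smooth metric on $N$ and $f$ vanishes exactly on $\partial_0N$. Its scalar curvature is $s_g=s_h+2\Delta f/f$.

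For $\delta>0$, choose a smooth, concave, non-decreasing $\psi:[0,\infty)\to[0,\delta]$ with $\psi(x)=x$ near $0$. For $0<\tau\le1$ put
\[
\eta(x)=\tau x+(1-\tau)\psi(x),\qquad g[\tau]=h+\eta(f)^2d\theta^2 .
\]
This is a smooth metric because it equals $g$ near the fixed set, and $g[1]=g$. Concavity gives $\lambda=f\eta'(f)/\eta(f)\in[0,1]$ and
\[
s_{g[\tau]}=s_h+\frac{2\eta'(f)\Delta f-2\eta''(f)|df|^2}{\eta(f)}\ \ge\ \lambda s_g+(1-\lambda)s_h .
\]
Moreover $\lambda\,\eta(f)\le\min(f,\tau f+\delta)$ and $(1-\lambda)\eta(f)\le\delta$. By convexity of $x_-^2$, we obtain the pointwise bound
\begin{equation}\label{density}
(s_{g[\tau]})_-^2\,\eta(f)\ \le\ \min(f,\tau f+\delta)\,(s_g)_-^2+\delta\,(s_h)_-^2 .
\end{equation}
The left side is the energy density of $g[\tau]$ with respect to $dv_h\,d\theta$.

Apply this to the compact family $g^u=(1-u)g^0+ug^1$. Choose $\delta$ and $\tau_0$ small in terms of that family. By \eqref{density}, the energy outside the collar satisfies two bounds: that of $g^u[\tau]$ exceeds that of $g^u$ by at most $\epsilon$ for every $\tau$, and that of $g^u[\tau_0]$ is at most $\epsilon$. Our path runs from $g^0[1]$ to $g^0[\tau_0]$, then to $g^1[\tau_0]$, and then to $g^1[1]$.

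It remains to correct the path over the collar, where the circle now has radius $a\epsilon$ for some $a=a(\tau)\in(0,1]$. Fix a cutoff function $\beta(t)$ equal to $1$ near $0$ and to $0$ near $1$. Put $\chi=\beta^4$, so that $(\chi'')^2\le c_0\chi$ for some $c_0$. Replace the radius by $\rho=\epsilon(a+(1-a)\chi)$. The scalar curvature is then $-2-2\rho''/\rho$, and the energy density is at most
\[
8\rho+8(\rho'')^2/\rho\le8(1+c_0)\epsilon .
\]
This bound does not depend on $a$, and the lemma follows.
\end{proof}

We turn to the examples. Let $F_p$ be the closed surface of genus $p\ge0$, equipped with an involution $\iota$ having $2p+2$ fixed points. For a disjoint union $F$ of such surfaces, let $\mathcal P_A(F)$ be the space of $\iota$-invariant metrics with Gauss curvature $\kappa\ge-1$ and total area less than $A$.

\begin{lemma}\label{surfaces}
The space $\mathcal P_A(F)$ is empty or path connected.
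\end{lemma}
\begin{proof}
Let $h$ be a metric, and let $\nu\ge0$ be a smooth $2$-form whose integral over each component exceeds $2\pi$ times the Euler characteristic of that component. The metric $e^{2w}h$ satisfies $(\kappa+1)\,dv=\nu$ exactly when
\[
\Delta w+e^{2w}=\nu/dv_h-\kappa_h .
\]
The right side has positive integral on each component, so there is a unique solution \cite{KW}. It depends continuously on $(h,\nu)$, since $\Delta+2e^{2w}$ is invertible, and it is invariant if $h$ and $\nu$ are. The resulting metric has $\kappa\ge-1$ and area $\int\nu-2\pi\chi(F)$. To join two elements of $\mathcal P_A(F)$, interpolate linearly between the metrics and between their forms $(\kappa+1)\,dv$, and solve this equation.
\end{proof}

Fix an even $q\ge2$ and an invariant hyperbolic metric $g_\Sigma$ on $\Sigma=F_q$. Let $X(F)$ be the minimal resolution of $(F\times\Sigma)/\iota$, where $\iota$ acts diagonally. Then $X_p=X(F_p)$ is a K\"ahler surface with
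\[
c_1^2(X_p)=\tfrac12c_1^2(F_p\times\Sigma)=4(p-1)(q-1).
\]
For $h\in\mathcal P_A(F)$, the orbifold metric $h+g_\Sigma$ has $s\ge-4$, and so
\begin{equation}\label{budget}
\E(h+g_\Sigma)\le16\vol<32\pi(q-1)A .
\end{equation}
The space $\mathcal P_A(F_p)$ is non-empty when $A>4\pi\max(p-1,0)$. By Lemmas~\ref{surfaces} and~\ref{surgery}, these product metrics define a thread $x_p$ on $X_p$ above
\[
C_p=128\pi^2(q-1)\max(p-1,0).
\]
Note that $C_p=32\pi^2c_1^2(X_p)$ for $p\ge1$. The thread $x_0$ is positive, as one sees by taking $h$ round and small. Likewise $F_{p-1}\sqcup F_0$ gives the thread $x_{p-1}\sqcup x_0$ above $C_{p-1}$. Surgery on a pair of points turns it into a thread $x_{p-1}\cs x_0$ on $X_{p-1}\cs X_0$.

\begin{lemma}\label{cut}
For $p\ge1$ there are a framed circle $\gamma\subset X_p$, a framed link $\gamma'\subset X_{p-1}\cs X_0$ with $2q$ components, and a diffeomorphism
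\[
(X_p)_\gamma\cong(X_{p-1}\cs X_0)_{\gamma'}
\]
that identifies $(x_p)_\gamma$ with $(x_{p-1}\cs x_0)_{\gamma'}$ as threads above $C_p$. The belt sphere of $\gamma$ has intersection number zero with each belt sphere of $\gamma'$.
\end{lemma}
\begin{proof}
Form $F_p$ from $F_{p-1}$ by deleting two disks exchanged by $\iota$ and attaching a tube $[-5,5]\times S^1$, on which $\iota(t,\theta)=(-t,-\theta)$. Deleting $2<|t|<3$ and capping with four disks produces $F'=F_{p-1}\sqcup F_0$. Thus $X_p$ contains the neck $[1,4]\times S^1\times\Sigma$, and $X(F')$ is obtained by replacing $[2,3]\times S^1\times\Sigma$ with two copies of $D^2\times\Sigma$. The group $O(2)$ acts on the neck before and after this replacement.

Let $\gamma$ be an orbit at $t=5/2$, with the product framing. Surgery on $\gamma$ turns the neck into $W(N)$, where $N$ is $[1,4]\times\Sigma$ minus an open ball. The fixed sphere $\partial_0N$ is the belt sphere.

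The manifold $N$ is also obtained from $([1,2]\sqcup[3,4])\times\Sigma$ by attaching one $1$-handle and $2q$ $2$-handles. These are the products of $[2,3]$ with the handles of $\Sigma$ of index $0$ and $1$. Equivariant surgery on two fixed points attaches a $1$-handle to the orbit space, and equivariant surgery on a circle of fixed points attaches a $2$-handle. So a connected sum, followed by surgery on a link $\gamma'$ of $2q$ fixed circles, turns the replaced neck in $X(F')$ into $W(N)$ as well. This gives the diffeomorphism, which is the identity outside the middle third of the neck. A belt sphere of $\gamma'$ meets $\partial_0N$ once in each face of the corresponding $2$-handle. The two faces are oppositely oriented, so the intersection number is zero.

Next we choose invariant metrics $h$ on $F_p$ with $\kappa\ge-1$ that equal $dt^2+\epsilon^2d\theta^2$ on the tube, with $\epsilon$ arbitrarily small and area arbitrarily close to $4\pi(p-1)$. For $p=1$, take thin flat tori. For $p\ge2$, start with an invariant complete hyperbolic metric on the twice-punctured $F_{p-1}$, which has area $4\pi(p-1)$. Write each cusp as $dt^2+e^{-2w(t)}d\theta^2$ with $w'=1$. Far out in the cusp, let $w'$ decrease to $0$ with $|w''|\le\zeta$. The curvature $w''-(w')^2$ is at least $-1-\zeta$. Multiply the metric by $1+\zeta$, truncate the two flat ends, and join them by the tube. Taking $\zeta$ small and then going far enough out gives the required $h$. Capping with small rotationally symmetric disks of non-negative curvature gives a metric $h'$ on $F'$, again with $\kappa\ge-1$ and area close to $4\pi(p-1)$.

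Let $C>C_p$. Choose $h$ so that the areas of $h$ and $h'$ are less than $(C-c\epsilon)/32\pi(q-1)$, with $c$ as in Lemma~\ref{collapse}. By \eqref{budget} both product metrics have energy less than $C-c\epsilon$. Resolve the orbifold points in the same way for both, and perform the surgeries above with small parameters. The surgeries in the neck preserve the $O(2)$-symmetry, because the flattening and the models $m_\mu$ do. The identifications with the fixed surgered manifolds can be made equivariantly, since invariant metrics form a convex set.

We obtain two metrics of energy less than $C-c\epsilon$ that represent the two threads at level $C$. They agree outside $W(N)$, are invariant on $W(N)$, and are standard over the collars $t\in[1,2]$ and $t\in[3,4]$. Lemma~\ref{collapse} joins them in $\U_C$. The diffeomorphism was chosen before $C$, so it identifies the threads.
\end{proof}

\begin{proposition}\label{dissolve}
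For $p\ge0$ the manifold $X_p$ is simply connected and not spin. For every framed circle $\gamma\subset X_p$, the thread $(x_p)_\gamma$ is positive, and
\[
(X_p)_\gamma\cong X_p\cs(\sss)\cong(2pq+2)\,\cptwo\cs(6pq+4p+4q+6)\,\cptwobar .
\]
\end{proposition}
\begin{proof}
The surface $X_0$ is ruled over $\Sigma/\iota=S^2$, with $2q+2$ singular fibers of three components each. Hence $X_0\cong\cptwo\cs(4q+5)\cptwobar$. In every $X_p$, the fibration over $F_p/\iota$ with fiber $\Sigma$ has a section, coming from a fixed point in $\Sigma$. So the meridian of a regular fiber is null-homotopic in its complement. Since $X_p$ is a fiber sum of $X_{p-1}$ and $X_0$, induction shows that it is simply connected. A singular fiber of this fibration is $2T+E_1+\dots+E_{2q+2}$, where each exceptional sphere $E_i$ meets $T$ once. Intersecting with $T$ gives $T^2=-(q+1)$, which is odd.

In a simply-connected, non-spin $4$-manifold, any two framed links with the same number of components are isotopic; a framing is changed by sweeping the circle over a class of odd square \cite{W}. In particular the assertions do not depend on $\gamma$.

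We prove positivity by induction on $p$. The case $p=0$ follows from Lemma~\ref{surgery}. For $p\ge1$, apply Lemma~\ref{cut} and isotope $\gamma'$ into the summand $X_{p-1}$. The surgeries now have disjoint centers, so we may first operate on one component of $\gamma'$ in $X_{p-1}\sqcup X_0$. By induction this produces a positive thread. The connected sum and the remaining surgeries preserve positivity.

The same induction shows that $(X_p)_\gamma$ is the connected sum of $p+1$ copies of $X_0$ and $p(2q-1)+1$ copies of $\sss$. This is the stated manifold.
\end{proof}

\section{Distinguishing the metrics}
Let $Z$ be closed and simply connected, with $b^+(Z)>n+1$. Consider a $Z$-bundle over a closed $n$-manifold, with a fiberwise $\mathrm{Spin}^c$ structure whose Chern class $c$ on the fiber satisfies
\[
c^2=2\chi(Z)+3\sigma(Z)-4n .
\]
The parametrized Seiberg--Witten moduli space has dimension zero. Its count modulo $2$, for any regular choice of fiberwise metric and perturbation, is an invariant of the family \cite{R,BK}.

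For the mapping torus of a diffeomorphism $f$ with $f^*c=c$, denote this invariant by $SW(f,c)$. It is additive under composition of such diffeomorphisms, and $SW(\varphi f\varphi^{-1},c)=SW(f,\varphi^*c)$ \cite{R}. We use the following case of the gluing formula.

\begin{theorem}[Baraglia--Konno \cite{BK}]\label{gluing}
Let $X$ be closed and simply connected with $b^+(X)>n+1$, and let $c$ be characteristic with $c^2=2\chi(X)+3\sigma(X)$. Let $E\to B$ be a bundle over a closed $n$-manifold with fiber $n(\sss)$, equipped with a fiberwise spin structure and a trivialized subbundle of balls. Then the invariant of the fiberwise connected sum of $X\times B$ and $E$ is
\[
SW_X(c)\,\langle w_n(H^+(E)),[B]\rangle\pmod2 .
\]
\end{theorem}

LeBrun's estimate \cite{L} converts non-vanishing into a bound on Yamabe constants.

\begin{lemma}\label{estimate}
If a family has non-zero invariant and $c^2>0$, then every fiberwise metric has $Y(g_b)\le-4\pi\sqrt{2c^2}$ for some $b$.
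\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{convex} gives a fiberwise metric with $\E<32\pi^2c^2$ on every fiber. A solution $(A,\Phi)$ of the unperturbed equations satisfies $|F_A^+|^2=|\Phi|^4/8$ and
\[
\int4|\nabla_A\Phi|^2+s|\Phi|^2+|\Phi|^4=0 .
\]
By Cauchy--Schwarz, $\int|\Phi|^4\le\E$. Therefore $32\pi^2c^2\le8\int|F_A^+|^2\le\E$. So no fiber has a solution, the empty moduli space is regular, and the invariant vanishes.
\end{proof}

From now on we identify homology and cohomology by Poincar\'e duality.

\begin{proposition}\label{apart}
Let $X$ be a closed, simply-connected, symplectic $4$-manifold with $b^+(X)\ge3$, whose canonical class $K$ has $K^2>0$. Let $R$ and $\varphi$ be orientation-preserving diffeomorphisms of $Z=X\cs(\sss)$. Suppose that
\begin{enumerate}
\item $R$ is supported in the summand $\sss$ and acts as $-1$ on its second homology;
\item $\varphi$ acts as the identity on $H_2(\sss)$, and the $\varphi$-orbit of $K$ is infinite.
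\end{enumerate}
After replacing $\varphi$ by a positive power, put $\alpha_n=\varphi^nR\varphi^{-n}R^{-1}$. Then each $\alpha_n$ acts trivially on homology. For every metric $g$ and all $m\ne n$, every path from $\alpha_m^*g$ to $\alpha_n^*g$ contains a metric with $Y\le-4\pi\sqrt{2K^2}$.
\end{proposition}
\begin{proof}
The actions of $R$ and $\varphi$ on homology commute, which gives the first claim. By Taubes \cite{T}, $SW_X(K)=\pm1$. Since $X$ has only finitely many basic classes, passing to a power of $\varphi$ arranges that $SW_X((\varphi^j)^*K)=0$ for all $j\ne0$.

Let $c\in H^2(X)$ be characteristic with $c^2=K^2$. The map $R$ reverses the orientation of $H^+(\sss)$, so Theorem~\ref{gluing} gives $SW(R,c)\equiv SW_X(c)$. Hence $R_n=\varphi^nR\varphi^{-n}$ has $SW(R_n,c)\equiv SW_X((\varphi^n)^*c)$.

Take $c=(\varphi^{-n})^*K$ and $\beta=\alpha_m\alpha_n^{-1}=R_mR_n^{-1}$. Then
\[
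SW(\beta,c)\equiv SW_X((\varphi^{m-n})^*K)+SW_X(K)\equiv1\pmod2 .
\]
Pulling back a path from $\alpha_m^*g$ to $\alpha_n^*g$ by $\alpha_n^{-1}$ gives a path from $\beta^*g$ to $g$. This is a fiberwise metric on the mapping torus of $\beta$, and Lemma~\ref{estimate} applies.
\end{proof}

\section{The main theorem}
It remains to choose $R$ and $\varphi$ so that they preserve the thread of Proposition~\ref{dissolve}. Both will come from moving the circles on which surgery was performed.

Let $a$ and $u$ be vectors in a lattice, with $a^2=a\cdot u=0$ and $u^2$ even. The Eichler transformation
\[
E_{a,u}(y)=y+(y\cdot u)\,a-(y\cdot a)\big(u+\tfrac12u^2a\big)
\]
is a unipotent isometry. It fixes $a$ and acts trivially on $a^\perp/a$.

\begin{lemma}\label{moving}
Let $x$ be a thread on a simply-connected $4$-manifold $M$. Let $\gamma\subset M$ be a framed circle, and let $A\in H_2(M_\gamma)$ be the class of its belt sphere.
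\begin{enumerate}
\item For every $u\in A^\perp$ of even square, $E_{A,u}$ is induced by a diffeomorphism that preserves $x_\gamma$.
\item Suppose $\gamma$ is the standard framed circle in a ball, so that $M_\gamma=M\cs(\sss)$. Then $x_\gamma$ is preserved by a diffeomorphism $R$ that is supported in the summand $\sss$ and acts as $-1$ on its second homology.
\end{enumerate}
\end{lemma}
\begin{proof}
A diffeomorphism $f$ of $M$ that is isotopic to the identity preserves $x$. Suppose $f$ acts on a tubular neighborhood $S^1\times D^3$ of $\gamma$ by an element of $O(2)\times O(3)$. Then it induces a diffeomorphism of $M_\gamma$. This preserves $x_\gamma$, by naturality and the symmetry of the model.

For (1) we use Wall's construction \cite{W}. Drag $\gamma$ around a loop of embedded circles that sweeps out the image of $u$ in $A^\perp/A=H_2(M)$. The framing returns to itself because $u^2$ is even. Isotopy extension gives an $f$ that is the identity near $\gamma$. For a suitable direction of the loop, the induced map on $A^\perp$ is $y\mapsto y+(y\cdot u)A$. The only isometry with this restriction is $E_{A,u}$.

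For (2), let $\gamma$ be the unit circle in the $(x_1,x_2)$-plane, framed by the radial vector, $\partial_3$ and $\partial_4$. Let $f$ be the rotation $(x_1,-x_2,-x_3,x_4)$ near the unit ball, damped to the identity inside a larger ball. The induced map is supported in the summand and sends $A$ to $-A$. An isometry of the hyperbolic plane with this property is $-1$.
\end{proof}

\begin{lemma}\label{orbit}
In a unimodular lattice of rank at least $3$, let $K^2>0$, and let $a\ne0$ have $a^2=0$. There is a $u\in a^\perp$ of even square such that $K$ has infinite orbit under $E_{a,u}$.
\end{lemma}
\begin{proof}
Since $K$ is not proportional to $a$, the hyperplane $a^\perp$ is not contained in $K^\perp$. Choose $u\in a^\perp$ divisible by $2$, not proportional to $a$, and with $K\cdot u\ne0$. The formula shows that $E_{a,u}K\ne K$. A unipotent map has no periodic vectors other than its fixed vectors.
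\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
Let $X=X_p$, with canonical class $K$, so that $K^2=k$ and $C_p=32\pi^2k$. Take $\gamma$ and $\gamma'$ from Lemma~\ref{cut}. By Proposition~\ref{dissolve} we may identify $Z$ with $X_\gamma$, and $b^+(X)=2pq+1$. The thread $z=(x_p)_\gamma$ is positive. Let $g$ be a psc metric that belongs to it at every level.

The framed circle $\gamma$ is isotopic to the standard one, so it is standard in some ball. Write
\[
H_2(Z)=H_2(X)\oplus\langle A,B\rangle,\qquad A^2=B^2=0,\quad A\cdot B=1,
\]
where $A$ is the belt class. Lemma~\ref{moving}(2) gives a diffeomorphism $R$ that preserves $z$.

To construct $\varphi$ we use the second surgery description of $Z$. The $2q$ belt classes of $\gamma'$ are linearly independent, and they are orthogonal to $A$. Choose one, $A'$, that is not proportional to $A$. Then $A'=a+tA$, where $t\in\Z$ and $a\in H_2(X)$ is non-zero with $a^2=0$. Choose $u\in H_2(X)$ as in Lemma~\ref{orbit}.

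We may perform the surgery with belt class $A'$ last. So by Lemmas~\ref{cut} and~\ref{moving}(1), the isometry $E_{A',u}$ is induced by a diffeomorphism preserving $z$. This isometry fixes $A$ and induces $E_{a,u}$ on $A^\perp/A=H_2(X)$.

The class $E_{A',u}B$ has square zero and pairs to $1$ with $A$. It therefore equals
\[
B-v-\tfrac12v^2A=E_{A,v}B
\]
for some $v\in H_2(X)$ of even square. By Lemma~\ref{moving}(1) again, $E_{A,v}^{-1}E_{A',u}$ is induced by a diffeomorphism $\varphi$ that preserves $z$. It fixes $A$ and $B$ and acts as $E_{a,u}$ on $H_2(X)$.

Proposition~\ref{apart} now gives homologically trivial diffeomorphisms $\alpha_n$ such that the metrics $g_n=\alpha_n^*g$ satisfy $Y(g_m,g_n)\le-4\pi\sqrt{2k}$ for $m\ne n$. On the other hand, each $\alpha_n$ preserves $z$. So for every $C>32\pi^2k$, all the $g_n$ lie in one component of $\U_C(Z)$, and $Y(g_m,g_n)\ge-\sqrt C$. Letting $C$ decrease to $32\pi^2k$ completes the proof.
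\end{proof}

\section{Extensions}
The corollaries use the same two ingredients, the surgery construction and Lemma~\ref{estimate}.

\begin{proof}[Proof of Corollary~\ref{volume}]
We have $\mathcal R_V(Z)\subset\U_V(Z)$. If $V\le32\pi^2k$, every metric in $\mathcal R_V(Z)$ therefore has $Y>-4\pi\sqrt{2k}$, and Proposition~\ref{apart} separates the $g_n$.

If $V>32\pi^2k$, join $g_m$ to $g_n$ by a path $h_t$ in $\U_V(Z)$. Choose a continuous family of smooth functions
\[
\rho_t>\max(-s_{h_t},0)\qquad\text{with}\qquad\int\rho_t^2\,dv_{h_t}<V,
\]
equal to $1$ at both ends. This is possible because the conditions are open and convex. Consider the equation
\[
6\Delta u+u^3=\rho_tu .
\]
It has a positive solution $u_t$, since $\min\sqrt{\rho_t}$ and $\max\sqrt{\rho_t}$ are a subsolution and a supersolution. The maximum principle, applied to the ratio of two positive solutions, shows that $u_t$ is unique. The operator $6\Delta+u_t^2-\rho_t$ annihilates a positive function, so it is non-negative. Hence the linearization $6\Delta+3u_t^2-\rho_t$ is invertible, and $u_t$ depends continuously on $t$. At the ends $u_t=1$.

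The metric $u_t^2h_t$ has scalar curvature $-1+(\rho_t+s_{h_t})u_t^{-2}>-1$. Multiplying the equation by $u_t$ and integrating gives $\int u_t^4\le\int\rho_tu_t^2$. By Cauchy--Schwarz the volume $\int u_t^4$ is at most $\int\rho_t^2<V$. So $u_t^2h_t$ is a path in $\mathcal R_V(Z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic}]
By \cite[Lemma 4.4]{A}, every closed, simply-connected, smooth $4$-manifold becomes diffeomorphic, after summing with some number of copies of $\sss$, to $X\cs(\sss)$ with $X$ symplectic. Applying this to stabilizations of $M$ gives arbitrarily large $N$ with
\[
Z=M\cs N(\sss)\cong X\cs(\sss).
\]
The canonical class of $X$ has $K^2=2\chi(M)+3\sigma(M)+4N-4$. For large $N$ we have $b^\pm(X)\ge3$ and $32\pi^2K^2>y^2$.

The form of $X$ is indefinite and unimodular, so it has a non-zero vector $a$ of square zero. Choose $u$ as in Lemma~\ref{orbit}. By Wall's theorem \cite{W}, every isometry of $H_2(Z)$ is induced by a diffeomorphism, and we let $\varphi$ induce $E_{a,u}\oplus1$. Take $R$ from Lemma~\ref{moving}(2).

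Since $\U_{y^2}(M)$ is non-empty, Lemma~\ref{surgery} gives a metric $g$ on $Z$ with $Y(g)>y$. By Proposition~\ref{apart}, the metrics $\alpha_n^*g$ lie in distinct path components of $\{Y>y\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bundles}]
Place $n$ standard framed circles in disjoint balls of $X$. Rotate the $i$-th through the angle $\pi t_i$ in the $(x_2,x_3)$-plane, as in Lemma~\ref{moving}(2). At $t_i=1$ it returns to itself, with its parametrization and one framing vector reversed. Surgery on these circles therefore defines a bundle over $T^n$ with fiber $X\cs n(\sss)$.

This bundle is the fiberwise sum of $X\times T^n$ with $n$ bundles with fiber $\sss$, each pulled back from one circle factor. These have fiberwise spin structures. Their bundles $H^+$ are the pullbacks of the M\"obius bundles, so the sum has $w_n\ne0$. By Theorem~\ref{gluing} the invariant of the family for the canonical class is non-zero. Lemma~\ref{estimate} gives the upper bound.

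For the lower bound, let $C>32\pi^2c_1^2(X)$. By LeBrun's theorem there is a metric $g\in\U_C(X)$. Perform the construction of Lemma~\ref{surgery} on $g$ and the rotating circles, with the same small $\delta$ and $\mu$ for all of them. By the symmetry of the model, the metrics agree on opposite faces of $[0,1]^n$. They form a fiberwise metric with $\E<C$, and hence with $Y>-\sqrt C$, on every fiber.

Finally, take $X=X_p$ with $p$ large. Its canonical class is the pullback of an ample class on the orbifold, so it is minimal and of general type. By Proposition~\ref{dissolve} and Lemma~\ref{surgery}, the fiber admits a psc metric.
\end{proof}

\end{document}
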